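\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\newcommand{\V}{\mathcal{V}}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\ftG}{\mathsf{G}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\BPMet}{\mathsf{BPMet}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\df}[1]{\emph{\textbf{#1}}}

\begin{document}
\title{Kantorovich Functors and Characteristic Logics via Distance Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A modal logic is characteristic for a behavioural distance if its formulas
detect exactly how far apart two states are. Goncharov, Hofmann, Nora,
Schr\"oder and Wild proved that a functor on quantale-valued metric spaces is
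Kantorovich, i.e.\ has its distances determined by modalities, iff it
preserves isometries. They deduced that such functors have characteristic
logics, subject to size and continuity conditions. We prove both parts of this
result from the definitions, using modalities that measure the distance from a
fixed element. The equivalence is read off from one chain of two inequalities.
The characteristic logics are obtained directly from preservation of
isometries, without the general Hennessy--Milner theorem and the
Stone--Weierstra\ss{} theorems on which the original proof rests.
\end{abstract}

\section{Introduction}

When transitions carry probabilities or weights, an arbitrarily small
perturbation can destroy bisimilarity. One therefore compares states by a
\emph{behavioural distance}, and looks for a \emph{characteristic} modal logic,
whose formulas certify how far apart two states are~\cite{BW05}. In
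\emph{universal coalgebra}~\cite{Rut00}, the system type and the way of
measuring distances are specified together by a functor $\F$ on generalized
metric spaces, often a \emph{lifting} of a set functor~\cite{BBKK18}.
Modalities are modelled as predicate liftings, and $\F$ is \emph{Kantorovich}
if they determine the distances in every space $\F X$.

The main result of Goncharov et al.~\cite{GHNSW23} has two parts. First, a
functor or functor lifting is Kantorovich iff it preserves isometries
(Theorems~3.9, 5.3 and~5.4 in the arXiv version). Second, under size and
continuity conditions, such a functor has a characteristic logic
(Corollaries~5.9 and~5.10). We give a short, self-contained proof of both
parts, in their original generality. It rests on the observation that the
distance from $s$ to $t$ is witnessed exactly by one predicate, `distance
from~$s$'. On spaces of the form $\F X$, this predicate gives rise to what we
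call a \emph{distance modality}. In more detail:
\begin{itemize}
\item Both directions of the characterization (Theorem~\ref{thm:main}) follow
  from one chain of two inequalities, for symmetric and asymmetric distances
  alike. A single explicit modality witnesses each distance. This replaces the
  composition of initial cones, the classification of compatible predicate
  liftings by the Yoneda lemma, and the adjunction between liftings and classes
  of predicate liftings used in~\cite{GHNSW23}. Two classical facts remain from
  that proof: embedding into a power of the truth value space, and extension of
  predicates. We prove each in a few lines, and show that each is a special
  case of the theorem (Remark~\ref{rem:needed}).
\item For characteristic logics (Theorem~\ref{thm:logic}) we take a different
  route, and the saving is larger. The proof in~\cite{GHNSW23} establishes the
  Kantorovich property, reduces to finite arities, and then invokes the
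  Hennessy--Milner theorem of Forster et al.~\cite{FGH23}. That theorem is built
  on closure operators and Stone--Weierstra\ss{} theorems, which serve to
  approximate arbitrary predicates by formulas. We need none of these steps.
  Finitely many formulas map a finite set of states (almost) isometrically into
  a cube, the functor preserves this, and one distance modality on the cube
  finishes the proof.
\end{itemize}
All proofs are given in full in the appendix. They use no result from the
literature.

\paragraph*{Related Work}
The closest work is~\cite{GHNSW23}, which contains the only earlier proof we
know of. From it we take the idea of applying the functor to the Yoneda
(Fr\'echet--Kuratowski) embedding~\cite{Law73}, and the distance modalities are
particular members of the class of predicate liftings used there. Deducing
preservation of isometries from McShane's extension formula~\cite{McS34} is due
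to Baldan et al.~\cite[Theorem~5.8]{BBKK18}; Komorida~\cite{Kom20} abstracts
the argument to fibrations. Distance modalities are quantitative relatives of
singleton predicate liftings~\cite{KL12}, and play the role that Moss modalities
play for lax extensions~\cite{WS22}. Optimizing over isometric embeddings, as in
Corollary~\ref{cor:dual}, is in the spirit of the Gromov
construction~\cite{ACT10}.

Proving expressivity by turning the logical quotient, or the logical distance,
into a coalgebra is a standard method~\cite{Sch08,FGH23}, and our treatment of
finite quantales is close to Schr\"oder's two-valued argument~\cite{Sch08}.
Approximate isometries into cubes occur in~\cite{WSPK18}, where they prepare a
Stone--Weierstra\ss{} argument. General quantitative Hennessy--Milner
theorems~\cite{KM18,KKK21,WS22,FGH23} apply to a \emph{prescribed} set of
modalities. We do not reprove them; the result of~\cite{GHNSW23} leaves the
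choice of modalities free, and our proof exploits this.

\section{Preliminaries}

The definitions in this section are those of~\cite{GHNSW23}, in a notation that
treats symmetric and asymmetric distances together.

\subsection{Quantales and Quantale-Enriched Categories}

Fix a \df{quantale} $(\V,\otimes,k)$, that is, a complete lattice with a
commutative monoid structure such that $\otimes$ distributes over all joins.
The operation $\hom$ is defined by $v\le\hom(u,w)\iff u\otimes v\le w$. A
\df{$\V$-category} is a set $X$ with values $X(x,x')\in\V$ such that
\[
  k\le X(x,x),\qquad X(x,x')\otimes X(x',x'')\le X(x,x'').
\]
We call the second law the triangle inequality. If $X(x,x')=X(x',x)$ throughout,
then $X$ is \df{symmetric}. A \df{morphism} ($\V$-functor) $h\colon X\to Y$ is a
map with $X(x,x')\le Y(hx,hx')$ for all $x,x'$. It is \df{initial}, or an
\df{isometry}, if equality always holds. Isometries need not be injective.

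From now on, $\catC$ is either the category of all $\V$-categories or that of
the symmetric ones, and its objects are called \df{spaces}. The space $\Omega$
of truth values is the set $\V$ with
\[
  \Omega(u,v)=\hom(u,v)\qquad\text{or}\qquad
  \Omega(u,v)=\hom(u,v)\wedge\hom(v,u),
\]
respectively. A \df{predicate} on $X$ is a morphism $p\colon X\to\Omega$. For
both choices of $\catC$, this amounts to
\begin{equation}\label{eq:pred}
  p(x)\otimes X(x,x')\le p(x')\qquad\text{for all }x,x'\in X,
\end{equation}
since in the symmetric case the additional requirement is~\eqref{eq:pred} with
$x$ and $x'$ exchanged. For a set $S$, the power $\Omega^S$ carries the
structure $\Omega^S(u,v)=\bigwedge_{j\in S}\Omega(u_j,v_j)$. Thus a map into
$\Omega^S$ is a morphism iff its coordinates are predicates.

\begin{example}
Let $\V$ be $[0,1]$ with the \emph{reversed} order and truncated addition. The
symmetric $\V$-categories form the category $\BPMet$ of $1$-bounded pseudometric
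spaces and non-expansive maps. Here $\Omega(u,v)=|u-v|$, and $\Omega^S$ is a
cube with the supremum distance.
\end{example}

\subsection{Predicate Liftings}

Let $\F\colon\catC\to\catC$ be a functor. An $S$-ary \df{predicate lifting}
$\lambda$ for $\F$ assigns to each morphism $f\colon X\to\Omega^S$ a predicate
$\lambda(f)$ on $\F X$, subject to naturality:
$\lambda(f\cdot h)=\lambda(f)\cdot\F h$. We allow any set $S$ as an arity;
reindexing replaces it by a cardinal. The functor $\F$ is
\df{$\Lambda$-Kantorovich}, for a class $\Lambda$ of predicate liftings, if
\begin{equation}\label{eq:kant}
  \F X(s,t)=\bigwedge_{\lambda,f}\Omega\bigl(\lambda(f)(s),\lambda(f)(t)\bigr)
\end{equation}
for all spaces $X$ and all $s,t\in\F X$. Here $\lambda$ ranges over $\Lambda$,
and $f$ over the morphisms $X\to\Omega^S$, where $S$ is the arity of~$\lambda$.
We call $\F$ \df{Kantorovich} if such a class exists.

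The functor $\F$ is a \df{lifting} of $\ftG\colon\SET\to\SET$ if it acts as
$\ftG$ on underlying sets and maps. A predicate lifting for $\ftG$ is a natural
transformation $\SET(-,\V^S)\to\SET(\ftG-,\V)$. A lifting $\F$ is a
\df{Kantorovich lifting} if~\eqref{eq:kant} holds for a class of predicate
liftings for $\ftG$, with $f$ still ranging over morphisms.

\section{Kantorovich Functors}

We need only one kind of modality. It transports an element of $\F X$ to
$\F\Omega^S=\F(\Omega^S)$ and measures its distance from a reference point.

\begin{defn}\label{def:delta}
For a set $S$ and $r\in\F\Omega^S$, the \df{distance modality} $\delta_r$ is
given by
\[
  \delta_r(f)(t)=\F\Omega^S\bigl(r,\F f(t)\bigr)
  \qquad(f\colon X\to\Omega^S,\ t\in\F X).
\]
\end{defn}
This is a predicate lifting. Indeed, $\F\Omega^S(r,-)$
satisfies~\eqref{eq:pred} by the triangle inequality, $\F f$ is a morphism, and
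naturality is functoriality of~$\F$.

\begin{theorem}\label{thm:main}
For a functor $\F\colon\catC\to\catC$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\F$ preserves initial morphisms.
\item[(ii)] $\F$ is $\Lambda$-Kantorovich for the class $\Lambda$ of distance
  modalities.
\item[(iii)] $\F$ is Kantorovich.
\end{enumerate}
If $\F$ is a lifting of a set functor, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\F$ is a Kantorovich lifting.
\end{enumerate}
\end{theorem}

In metric terms, the proof says that a difference observed by a modality
survives every isometry, and that a difference surviving the \df{Yoneda
embedding}
\[
  e_X\colon X\to\Omega^X,\qquad e_X(x')=\bigl(X(x,x')\bigr)_{x\in X},
\]
is observed by a distance modality. Neither statement needs an assumption on
$\F$, so we also learn how much modalities can observe for an arbitrary functor.

\begin{corollary}\label{cor:dual}
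For every functor $\F\colon\catC\to\catC$ and all $s,t\in\F X$,
\[
  \bigvee_{i}\F Y\bigl(\F i(s),\F i(t)\bigr)
  =\F\Omega^X\bigl(\F e_X(s),\F e_X(t)\bigr)
  =\bigwedge_{\lambda,f}\Omega\bigl(\lambda(f)(s),\lambda(f)(t)\bigr),
\]
where $i\colon X\to Y$ ranges over all initial morphisms with domain $X$, and
$\lambda$ over all predicate liftings for $\F$. The join and the meet are both
attained.
\end{corollary}

\begin{example}
Lift the finite distribution functor to $\BPMet$ by the total variation
distance, ignoring the given pseudometric. The map $e_X$ identifies exactly the
points at distance~$0$. By Corollary~\ref{cor:dual}, modalities therefore
observe precisely the total variation distance that remains after these
identifications. In particular, they observe all of it when $X$ is a metric
space.
\end{example}

\begin{remark}\label{rem:needed}
The proof of Theorem~\ref{thm:main} uses that every space has an initial
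morphism into a power of $\Omega$, and that predicates extend along initial
morphisms. Each fact is recovered by applying the theorem to a suitable functor
(Appendix~\ref{app:needed}). Any proof of the theorem thus establishes both.
\end{remark}

\section{Behavioural Distance and Expressivity}

A \df{coalgebra} is a morphism $\alpha\colon X\to\F X$. A \df{coalgebra
morphism} from $\alpha$ to $\beta\colon Y\to\F Y$ is a morphism $h\colon X\to Y$
with $\beta\cdot h=\F h\cdot\alpha$. The \df{behavioural distance} on $\alpha$
is
\[
  \bd(x,x')=\bigvee\{Y(hx,hx')\mid
     h\colon(X,\alpha)\to(Y,\beta)\text{ a coalgebra morphism}\}.
\]

Fix a set $O$ of \df{propositional operators}, i.e.\ morphisms
$\Omega^n\to\Omega$ with $n$ finite. In~\cite{GHNSW23}, spaces are symmetric at
this point, and $O$ consists of $\top$, $\vee$, $\wedge$, $u\otimes-$ and
$\Omega(u,-)$ for $u\in\V$, all of which satisfy~\eqref{eq:pred}. Our proof works
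for every $O$, even the empty set. Given a set $\Lambda$ of predicate liftings
of finite arity, the logic $\mathcal L(\Lambda)$ has the formulas
\[
  \phi::=o(\phi_1,\dots,\phi_n)\mid\lambda(\phi_1,\dots,\phi_n)
  \qquad(o\in O,\ \lambda\in\Lambda\text{ of arity }n\ge0).
\]
On a coalgebra $\alpha$, they denote the predicates
$\sem{o(\phi_1,\dots,\phi_n)}_\alpha=o\cdot f$ and
$\sem{\lambda(\phi_1,\dots,\phi_n)}_\alpha=\lambda(f)\cdot\alpha$, where
$f\colon X\to\Omega^n$ has the coordinates $\sem{\phi_j}_\alpha$. The
\df{logical distance} is
\[
  \ld(x,x')=\bigwedge_{\phi}
     \Omega\bigl(\sem\phi_\alpha(x),\sem\phi_\alpha(x')\bigr).
\]

Call $t\in\F X$ \df{finitely supported} if it lies in the image of $\F m$ for
the inclusion $m\colon A\to X$ of a finite subspace. By taking a union, one can
use the same $A$ for two such elements. A functor on $\BPMet$ is \df{locally
non-expansive} if it does not increase the supremum distance between parallel
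morphisms.

\begin{theorem}\label{thm:logic}
Let $\F\colon\catC\to\catC$ preserve initial morphisms, and let
$\Delta=\{\delta_r\mid n<\omega,\ r\in\F\Omega^n\}$. Suppose that
\begin{enumerate}
\item[(a)] $\V$ is finite and all elements of each $\F X$ are finitely
  supported, or
\item[(b)] $\catC=\BPMet$, the functor $\F$ is locally non-expansive, and the
  finitely supported elements are dense in each $\F X$.
\end{enumerate}
Then $\mathcal L(\Delta)$ is characteristic: $\ld=\bd$ on every coalgebra.
\end{theorem}

For finite $\V$, every lifting of a finitary set functor satisfies~(a), which
gives \cite[Corollary~5.9]{GHNSW23}. The size condition in
\cite[Corollary~5.10]{GHNSW23} is that $\F$ has a dense $\omega$-bounded
subfunctor, i.e.\ a dense subfunctor all of whose elements are finitely
supported. By naturality of the inclusion, these elements are finitely supported
for $\F$ as well, so that corollary is covered by~(b).

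\section{Conclusions and Future Work}

Distance modalities turn preservation of isometries directly into witnesses for
distances. Applied to the Yoneda embedding, they show that the functor is
Kantorovich. Applied to finite tuples of formulas, they yield a characteristic
logic. As in~\cite{GHNSW23}, the resulting set of modalities is typically
infinite and of unbounded arity. Finding small sets of modalities is a separate
problem, studied for instance in~\cite{WSNKF25}. One may ask for conditions on a
functor under which distance modalities of bounded arity suffice.

\appendix
\section{Appendix: Proofs and Details}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:dual}}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] For $x\in X$, the map $p=X(x,-)$ is a predicate, and
  $\Omega(px,px')=X(x,x')$ for all $x'$. Hence $e_X$ is an initial morphism.
\item[(b)] If $i\colon X\to Y$ is initial, then every morphism
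  $f\colon X\to\Omega^S$ has the form $g\cdot i$ for a morphism
  $g\colon Y\to\Omega^S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For this $p$, condition~\eqref{eq:pred} is the triangle inequality. Since
$k\le px$,
\[
  X(x,x')\le\Omega(px,px')\le px\otimes\hom(px,px')\le px'=X(x,x').
\]
These predicates are the coordinates of $e_X$. So $e_X$ is a morphism, and its
$x$-th coordinate shows that $\Omega^X(e_Xx,e_Xx')\le X(x,x')$.

(b) Working coordinatewise, we may assume that $f$ is a predicate. Put
$g(y)=\bigvee_{x}f(x)\otimes Y(ix,y)$. This map satisfies~\eqref{eq:pred} by
distributivity and the triangle inequality. As $i$ is initial,
$g(ix')=\bigvee_xf(x)\otimes X(x,x')$. Each term is at most $f(x')$
by~\eqref{eq:pred}, and the term for $x=x'$ is at least $f(x')$. \qed
\end{proof}

Let $s,t\in\F X$, and let $f\colon X\to\Omega^S$ be a morphism. Part~(a),
applied in the space $\F\Omega^S$, gives
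\begin{equation}\label{eq:witness}
  \Omega\bigl(\delta_r(f)(s),\delta_r(f)(t)\bigr)
  =\F\Omega^S\bigl(\F f(s),\F f(t)\bigr)\qquad\text{for }r=\F f(s).
\end{equation}
Let $i\colon X\to Y$ be initial, and let $\lambda$ be an $S$-ary predicate
lifting. By~(b) and naturality, $\lambda(f)=\lambda(g)\cdot\F i$ for some $g$.
Both factors are morphisms, so
\begin{equation}\label{eq:chain}
  \F X(s,t)\;\le\;\F Y\bigl(\F i(s),\F i(t)\bigr)
  \;\le\;\Omega\bigl(\lambda(f)(s),\lambda(f)(t)\bigr).
\end{equation}
By~(a), we may choose $i=f=e_X$ and $\lambda=\delta_{\F e_X(s)}$. For this
choice, the second inequality is an equality by~\eqref{eq:witness}. This proves
Corollary~\ref{cor:dual}, and the theorem is read off as follows.

\smallskip\noindent
(i)$\Rightarrow$(ii). For the same choice, the first inequality is an equality
by~(i). So one term of the meet in~\eqref{eq:kant} equals $\F X(s,t)$, and
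by~\eqref{eq:chain} all terms lie above it.

\smallskip\noindent
(ii)$\Rightarrow$(iii) is trivial.

\smallskip\noindent
(iii)$\Rightarrow$(i). Take the meet over all $\lambda\in\Lambda$ and all $f$
in~\eqref{eq:chain}. The two ends of the chain then agree, so $\F i$ is initial.

\smallskip\noindent
(ii)$\Rightarrow$(iv)$\Rightarrow$(iii). Let $\F$ lift $\ftG$. The expression
$\F\Omega^S(r,\ftG f(t))$ makes sense, and is natural, for arbitrary maps $f$
into $\V^S$. So each $\delta_r$ comes from a predicate lifting for $\ftG$, and
(ii) implies~(iv). If~\eqref{eq:kant} holds for a class of predicate liftings
for $\ftG$, then it shows that each $\lambda(f)$ occurring in it is a predicate
on $\F X$. These liftings therefore restrict to predicate liftings for $\F$,
which gives~(iii). \qed

\subsection{Details of Remark~\ref{rem:needed}}\label{app:needed}

This subsection is not used in the other proofs.

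The constant functor with value $X$ preserves initial morphisms. By
Theorem~\ref{thm:main} it is Kantorovich, so the tuple of all predicates on $X$
is an initial morphism into a power of $\Omega$.

For the extension property, let $i\colon X\to Y$ be initial. We may assume
$\bot\ne\top$. Let $\F Z$ be the set $\catC(X,Z)+\{*\}$, on which morphisms act
by postcomposition, fixing~$*$. For a predicate $p$ on $Z$, let $\lambda(p)$
take the value $\top$ on $*$ and on those $h$ for which $p\cdot h$ extends along
$i$, and the value $\bot$ elsewhere. Then $\lambda$ is natural, so
using~\eqref{eq:kant} with $\Lambda=\{\lambda\}$ as a definition makes $\F$ a
Kantorovich functor. By construction, $\F Y(*,i)=\top$. The theorem yields
$\F X(*,1_X)=\top$. By~\eqref{eq:pred}, it follows that $\lambda(p)(1_X)=\top$
for every predicate $p$ on $X$; that is, $p$ extends along~$i$. \qed

\subsection{Proof of Theorem~\ref{thm:logic}}

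Let $h\colon(X,\alpha)\to(Y,\beta)$ be a coalgebra morphism. Induction on $\phi$
gives $\sem\phi_\alpha=\sem\phi_\beta\cdot h$, the modal step being
$\lambda(f\cdot h)\cdot\alpha=\lambda(f)\cdot\F h\cdot\alpha
=\lambda(f)\cdot\beta\cdot h$. Since each $\sem\phi_\beta$ is a morphism, we get
$Y(hx,hx')\le\ld(x,x')$. Thus $\bd\le\ld$.

For the converse, let $L$ be the set $X$ with the structure $\ld$. This is a
space because $\Omega$ is, and the identity map $q\colon X\to L$ is a morphism
because all $\sem\phi_\alpha$ are. Regard $\F q\cdot\alpha$ as a map
$\gamma\colon L\to\F L$. If $\gamma$ is a morphism, then $q$ is a coalgebra
morphism $(X,\alpha)\to(L,\gamma)$, and $\ld\le\bd$ follows. So fix $x,x'\in L$,
and put $s=\gamma(x)$ and $t=\gamma(x')$. We have to show that
\begin{equation}\label{eq:goal}
  \ld(x,x')\le\F L(s,t).
\end{equation}

Call a map $f\colon L\to\Omega^n$ \emph{definable} if its coordinates are the
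interpretations of formulas $\phi_1,\dots,\phi_n$. Such an $f$ is a morphism by
the definition of $L$. The formula $\delta_r(\phi_1,\dots,\phi_n)$ denotes the
map $\delta_r(f\cdot q)\cdot\alpha=\delta_r(f)\cdot\gamma$. Taking $r=\F f(s)$
and using~\eqref{eq:witness}, we obtain
\begin{equation}\label{eq:definable}
  \ld(x,x')\le\F\Omega^n\bigl(\F f(s),\F f(t)\bigr)
  \qquad\text{for every definable }f.
\end{equation}
It remains to choose $f$.

\paragraph{Case (a).}
Write $s=\F m(s')$ and $t=\F m(t')$ for a finite subspace $m\colon A\to L$.
Since $\V$ is finite, each of the finitely many values $\ld(a,a')$ with
$a,a'\in A$ is already the meet over finitely many formulas. Together, these
formulas give a definable $f$ for which $f\cdot m$ is initial. Then
$\F(f\cdot m)$ is initial, so the right-hand side of~\eqref{eq:definable} equals
$\F A(s',t')$. This is at most $\F L(s,t)$, because $\F m$ is a morphism.

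\paragraph{Case (b).}
We run the same argument up to $\varepsilon>0$. From here on, we use the
\emph{numerical} order and write $d$ for all pseudometrics. Thus
\eqref{eq:definable} reads $d(\F f(s),\F f(t))\le\ld(x,x')$, and the
goal~\eqref{eq:goal} reads $d(s,t)\le\ld(x,x')$.

By density, there are a finite subspace $m\colon A\to L$ and $s',t'\in\F A$ such
that $\F m(s')$ and $\F m(t')$ lie within $\varepsilon$ of $s$ and $t$,
respectively. For each pair of points of $A$ at positive distance, choose a
formula that realizes this distance up to $\varepsilon$. This gives a definable
$f\colon L\to\Omega^n$ such that $h=f\cdot m$ satisfies
\[
  |d(ha,ha')-d(a,a')|\le\varepsilon\qquad\text{for all }a,a'\in A.
\]
Define $g\colon\Omega^n\to\Omega^A$ by $g(v)=(d(ha,v))_{a\in A}$. This map is
non-expansive by Lemma~\ref{lem:basic}(a), and the last display says that
$g\cdot h$ is within $\varepsilon$ of the isometry $e_A$. By local
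non-expansiveness, $\F g\cdot\F h$ is within $\varepsilon$ of $\F e_A$. Hence
\begin{align*}
 d(s,t)&\le d(s',t')+2\varepsilon
   &&\text{($\F m$ is non-expansive)}\\
 &= d\bigl(\F e_A(s'),\F e_A(t')\bigr)+2\varepsilon
   &&\text{($\F e_A$ is an isometry)}\\
 &\le d\bigl(\F g(\F h(s')),\F g(\F h(t'))\bigr)+4\varepsilon
   &&\text{(as just shown)}\\
 &\le d\bigl(\F h(s'),\F h(t')\bigr)+4\varepsilon
   &&\text{($\F g$ is non-expansive)}\\
 &\le d\bigl(\F f(s),\F f(t)\bigr)+6\varepsilon
   &&\text{($\F f$ is non-expansive)}\\
 &\le \ld(x,x')+6\varepsilon
   &&\text{(by~\eqref{eq:definable}).}
\end{align*}
Letting $\varepsilon\to0$ proves~\eqref{eq:goal}. \qed

\end{document}
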